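# A counting Rado theorem for all finite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serra and Vena proved that if an integer matrix $A$ satisfies the columns condition modulo $n$, then every finite colouring of a large abelian group of exponent $n$ has many monochromatic solutions of $Ax=0$. We prove this with a constant independent of $n$, as they conjectured. We also answer their question on the necessity of the columns condition: it is not necessary, and we find the condition that replaces it. This gives the order of magnitude of the minimum number of monochromatic solutions for every matrix in bounded exponent, once there are enough colours. It also gives a necessary and sufficient condition for a positive proportion of solutions to be monochromatic on an arbitrary family of finite abelian groups. The method answers two questions of Le and Lê on compact groups.

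## 1. Introduction

Write $[m]=\{1,\dots,m\}$, $\mathbb Z_n=\mathbb Z/n\mathbb Z$ and $G[d]=\{g\in G:dg=0\}$. Let $A$ be a $k\times m$ integer matrix and $G$ a finite abelian group, and put
$$K(G)=\{x\in G^m:Ax=0\}.$$
A solution is *monochromatic* if its entries all have the same colour. Let $M_r(A,G)$ be the minimum number of monochromatic solutions over all colourings of $G$ with at most $r$ colours, and let
$$\mu_r(A,G)=M_r(A,G)/|K(G)|.$$

The matrix $A$ satisfies the *columns condition* over a commutative ring $S$ if there are an ordered partition $B_1,\dots,B_t$ of $[m]$ into nonempty blocks and vectors $v_1,\dots,v_t\in S^m$ such that
$$Av_j=0,\qquad v_j(i)=1\ \ (i\in B_j),\qquad v_j(i)=0\ \ (i\in B_{j+1}\cup\dots\cup B_t). \tag{1}$$
This is the usual definition, written in terms of the kernel.

### Previous results

Rado [11] showed that the columns condition over $\mathbb Q$ characterises partition regularity over $\mathbb N$. Frankl, Graham and Rödl [5] proved the counting version. The existence of a monochromatic solution has also been characterised for abelian groups [4], vector spaces over finite fields [1], and finitely generated modules over noetherian rings [2].

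To my knowledge, the best results on counting and uniformity in groups are the following.

* Serra and Vena [13, Theorem 1.3] assume the columns condition over $\mathbb Z_n$. They show that if $G$ is large and has exponent $n$, then every $r$-colouring of $G\setminus\{0\}$ has at least $c(r,n,m)|G|^{m-k}$ monochromatic solutions. They ask whether their hypothesis is necessary, and conjecture that the result extends to the class of all finite abelian groups.
* Vena, using his removal lemma [15], improved the conclusion to a positive proportion of $|K(G)|$, under the same hypothesis and for fixed exponent. See [6, §3.2].
* Le and Lê [9] count monochromatic configurations $x,x+\phi_1y,\dots,x+\phi_ky,\psi y$ in compact abelian groups. They assume that the endomorphisms $\psi,\phi_1,\dots,\phi_k$ commute and have images of finite index. They ask whether commutativity can be dropped, and whether the index condition on the $\phi_i$ can be dropped.
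* Sanders [12] proved an existence theorem in large finite fields that is uniform in the coefficients of $A$.

### New results

The first theorem removes the dependence on the exponent.

**Theorem 1.** *There is $c=c(m,r)>0$ such that, if $A$ satisfies the columns condition over $\mathbb Z_n$ and $nG=0$, then $\mu_r(A,G)\ge c$.*

Giving $0$ its own colour, we get at least $c(m,r+1)|K(G)|-1$ monochromatic solutions in any $r$-colouring of $G\setminus\{0\}$. Here $|K(G)|\ge\max(|G|^{m-k},|G|)$. So the Serra–Vena theorem holds with both the constant and the threshold for $|G|$ independent of $n$.

The main results rest on a weaker condition.

**Definition.** Let $q=p^a$ with $p$ prime and $a\ge1$. The matrix $A$ satisfies the *local columns condition* $(L_q)$ if there are an ordered partition $B_1,\dots,B_t$ of $[m]$ and $v_1,\dots,v_t\in\mathbb Z_q^m$ such that
$$Av_j=0,\qquad v_j(i)=1\ \ (i\in B_j),\qquad v_j(i)\in p\mathbb Z_q\ \ (i\in B_{j+1}\cup\dots\cup B_t). \tag{2}$$

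Clearly $(L_{p^{a+1}})$ implies $(L_{p^a})$. Let $e_p\in\{0,1,\dots,\infty\}$ be the supremum of the $a$ for which $(L_{p^a})$ holds, with $e_p=0$ if there are none. Let $\operatorname{rk}_q(G)$ be the number of summands of order divisible by $q$ in a decomposition of $G$ into cyclic groups of prime power order.

**Theorem 2 (every matrix, bounded exponent).** *Let $A$ be any integer matrix. Let $n=\prod p^{a_p}$ and $d=\prod p^{\min(a_p,e_p)}$. There is $c=c(m,r,n)>0$ such that, whenever $nG=0$,*
$$c\,|K(G[d])|\le M_r(A,G)\le |K(G[d])|.$$
*The lower bound holds for all $r$, and the upper bound for $r\ge n$.*

**Theorem 3 (partition regular matrices, every group).** *Suppose $A$ satisfies the columns condition over $\mathbb Q$. Then $P=\{p:e_p<\infty\}$ is finite. For $p\in P$ put $q_p=p^{e_p+1}$, and let*
$$\Delta(G)=\prod_{p\in P}p^{\operatorname{rk}_{q_p}(G)}.$$
*There is $C=C(A,r)$ such that every finite abelian group $G$ satisfies*
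$$(2\Delta(G))^{-C}\le\mu_r(A,G)\le\Delta(G)^{-1}.$$
*The lower bound holds for all $r$, and the upper bound for $r\ge\prod_{p\in P}q_p$.*

**Theorem 4 (classification).** *Suppose $\operatorname{rank}_{\mathbb Q}A<m$, and let $\mathcal G$ be any nonempty family of finite abelian groups. Then $\inf_{G\in\mathcal G}\mu_r(A,G)>0$ for every $r$ if and only if both of the following hold.*

*(a) $A$ satisfies $(L_q)$ for every prime power $q$ such that $\operatorname{rk}_q$ is unbounded on $\mathcal G$.*

*(b) If the exponent is unbounded on $\mathcal G$, then $A$ satisfies the columns condition over $\mathbb Q$.*

In particular, the counting Rado theorem holds uniformly on all finite abelian groups exactly when $A$ satisfies Rado's condition and every $(L_q)$.

The excluded case $\operatorname{rank}A=m$ is covered by Theorem 2. In that case $K(G)=K(G[n])$ for every $G$, where $n$ is the absolute value of a nonzero $m\times m$ minor.

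The next theorem answers both questions of Le and Lê.

**Theorem 5.** *Let $G$ be a compact abelian group. Let $\psi,\phi_1,\dots,\phi_k$ be continuous endomorphisms, with $\kappa=[G:\psi G]<\infty$. For every Borel $r$-colouring of $G$, the set of $(x,y)\in G^2$ for which*
$$x,\ x+\phi_1y,\ \dots,\ x+\phi_ky,\ \psi y$$
*all have the same colour has Haar measure at least $(2\kappa)^{-C}$, where $C=C(k,r)$.*

Section 7 gives an analogue of Theorem 2 for arbitrary systems of homomorphisms on the powers of a fixed group.

### Examples

**1. The equation $x+y+z=0$.** It fails the columns condition over $\mathbb Z_4$, since no nonempty set of coefficients sums to $0$ modulo $4$. However, the vectors $(1,1,-2)$ and $(-1,0,1)$ show that $e_2=\infty$. By Theorem 2, every $r$-colouring of a group of exponent $4$ has at least $c(r)|G|^2$ monochromatic solutions. So the hypothesis of Serra and Vena is not necessary, even for one equation and prime power exponent.

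For odd $p$, condition (2) forces $p$ to divide $|B_1|$. This gives $e_3=1$ and $e_p=0$ for $p\ge5$. Hence for exponent $n$ and $r\ge n$, the minimum is of order $|G_2|^2\,|G[3]|^2$, where $G_2$ is the Sylow $2$-subgroup.

**2. The equation $x+y+z=4(u-v)$.** The vectors $(0,0,0,1,1)$ and $(1,1,1,\frac34,0)$ give Rado's condition, and also $e_p=\infty$ for odd $p$. The vectors $(1,1,-2,0,0)$ and $(-1,0,1,1,1)$ give $e_2=\infty$. So $\mu_r\ge c(r)>0$ on all finite abelian groups, although the columns condition over $\mathbb Z_8$ fails.

**3. The equation $z=2(x-y)$.** Rado's condition holds, $P=\{2\}$ and $e_2=0$. Colouring the elements of $G=\mathbb Z_{2^a}^N$ by their order leaves only the zero solution monochromatic. Thus $\mu_{a+1}(A,G)=\Delta(G)^{-2a}$, and the exponent $C$ in Theorem 3 must depend on $r$.

### Method

We use the theorems of Ramsey [10], Rado [11] and Graham–Rothschild [8], and no removal lemma. All lower bounds in Theorems 1–5 come from one statement, Proposition 8.

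The averaging step goes back to Varnavides [14], and was combined with the Hales–Jewett theorem in [9]. Nested sets of coefficients come from the proof of Deuber's theorem [3]; see also [12]. The descent through powers of $p$ was suggested by Gowers' $\mathrm{FIN}_k$ theorem [7].

## 2. Two tools

### Traces

The *trace* of a word is obtained by deleting every letter that has occurred earlier in the word. For example, $0220131$ has trace $0213$. We regard a word of length $N$ as a function on $[N]$. A surjection $[N]\to[j]$ is *rigid* if its trace is $12\cdots j$.

We use the Graham–Rothschild theorem [8] in its standard form for partitions.

> For all $j\le D$ and $r$ there is $N=GR(j,D,r)$ with the following property. For every $r$-colouring of the rigid surjections $[N]\to[j]$, there is a rigid surjection $\rho:[N]\to[D]$ such that the maps $\sigma\circ\rho$, with $\sigma:[D]\to[j]$ a rigid surjection, all have the same colour.

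**Lemma 6.** *Let $\Sigma$ be a finite alphabet. There is $N=N(|\Sigma|,D,r)$ such that, for every $r$-colouring $\chi$ of $\Sigma^N$, there is a surjection $\rho:[N]\to[D]$ for which $\chi(w\circ\rho)$ depends only on the trace of $w\in\Sigma^D$.*

*Proof.* List the traces of words in $\Sigma^D$ as $t_1,\dots,t_J$. The words with trace $t_a$ are exactly the words $t_a\circ\sigma$, where $\sigma$ is a rigid surjection onto $[|t_a|]$. Put $N_0=D$, $N_a=GR(|t_a|,N_{a-1},r)$ and $N=N_J$.

For $a=J,\dots,1$ in turn, pull back the current colouring of $\Sigma^{N_a}$ along a rigid surjection $[N_a]\to[N_{a-1}]$, chosen so that all words of trace $t_a$ get one colour. Precomposition with a rigid surjection preserves traces, so later steps preserve what earlier steps achieved. Let $\rho$ be the composition of these surjections. ∎

### Tests

In the rest of this section and in Section 3, $G$ is a compact Hausdorff abelian group, $K\le G^m$ is a closed subgroup, and homomorphisms are continuous. Only Theorem 5 needs infinite groups.

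An *$r$-test* for $K$ consists of a compact abelian group $\Gamma$ and finitely many homomorphisms $\theta_j:\Gamma\to K$ with the following property: for every $\gamma\in\Gamma$ and every $r$-colouring of $G$, some $\theta_j(\gamma)$ is monochromatic. Its *cost* is $\sum_j[K:\theta_j(\Gamma)]$. Let $w_r(K)\in\mathbb N\cup\{\infty\}$ be the least cost of an $r$-test.

**Lemma 7.**

*(a) In every Borel $r$-colouring of $G$, the monochromatic elements of $K$ have Haar measure at least $1/w_r(K)$.*

*(b) Let $K'\le (G')^m$, and regard $K\times K'$ as a subgroup of $(G\times G')^m$. If $w_r(K)\le w\in\mathbb N$, then $w_r(K\times K')\le w\cdot w_{rw}(K')$.*

*Proof.* (a) Let $E$ be the set of monochromatic elements, and let $\alpha$ be its measure. Take a test of finite cost. The sets $\theta_j^{-1}(E)$ cover $\Gamma$. Each $\theta_j$ carries Haar measure to the Haar measure of its image, so $\theta_j^{-1}(E)$ has measure at most $[K:\theta_j(\Gamma)]\alpha$. Sum over $j$.

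(b) Take an $r$-test $(\theta_j)$ for $K$ of cost at most $w$. It has at most $w$ maps. Take an $rw$-test $(\theta'_l)$ for $K'$. Since costs multiply, it suffices to show that the maps $\theta_j\times\theta'_l$ form an $r$-test.

Fix $(\gamma,\gamma')$ and an $r$-colouring $\chi$ of $G\times G'$. For each $y\in G'$, choose $j$ such that $\theta_j(\gamma)$ is monochromatic under $\chi(\cdot,y)$. Colour $y$ by $j$ together with that colour. Some $\theta'_l(\gamma')$ is monochromatic under this $rw$-colouring. For the corresponding $j$, the element $(\theta_j(\gamma),\theta'_l(\gamma'))$ is monochromatic under $\chi$. ∎

## 3. Ladders

Let $R$ be the endomorphism ring of $G$. Call $v\in R^m$ *admissible* if
$$vg:=(v(1)g,\dots,v(m)g)\in K\quad\text{for all }g\in G.$$

Let $\psi\in R$. A *$\psi$-ladder of length $T$* for $K$ consists of admissible vectors $v_1,\dots,v_T$ and elements $c_1,\dots,c_h\in R$, called *rungs*, with $c_h=1$. We require that for each $i\in[m]$ there are times $1\le\tau_1<\dots<\tau_h\le T$ such that, with $\tau_{h+1}=T+1$:

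1. $v_\tau(i)=0$ for $\tau<\tau_1$;
2. $v_{\tau_l}(i)=c_l\psi$ for $1\le l\le h$;
3. $v_\tau(i)\in c_lR$ for $\tau_l<\tau<\tau_{l+1}$ and $1\le l\le h$.

The times may depend on $i$, but the rungs do not. The vectors in (1) form a $1$-ladder with one rung.

**Proposition 8.** *If $K$ has a $\psi$-ladder of length $T$ and $\kappa=[G:\psi G]<\infty$, then $w_r(K)\le(2\kappa)^C$, where $C=C(m,T,r)$.*

*Proof.* By Ramsey's theorem there is $Q=Q(T,r)$ such that, for each $h\le T$, every $r$-colouring of the $h$-subsets of $[Q]$ has a homogeneous $T$-subset.

Choose a set $\Lambda\subseteq R$ of size at most $mT+1$ that contains $1$ and, for each instance of condition 3, an element $\lambda$ with $v_\tau(i)=c_l\lambda$.

**Step 1: a parameter group.** Let $U$ be the set of strings $i\lambda_1\cdots\lambda_j$ with $i\in[m]$, $0\le j\le Q$ and $\lambda_1,\dots,\lambda_j\in\Lambda$. Call $j$ the *depth* of the string. We have $|U|\le f:=m(mT+2)^Q$.

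Let $\Omega$ be the closed subgroup of $G^U$ consisting of those $(g_u)$ for which
$$(g_1,\dots,g_m)\in K,\qquad \psi g_{u\lambda}=\lambda g_u\quad\text{whenever }u,\,u\lambda\in U.$$
Let $\pi=(\pi_1,\dots,\pi_m):\Omega\to K$ be the projection onto the coordinates of depth $0$.

We can build $\Omega$ from $K$ by adjoining the coordinates $g_{u\lambda}$ one at a time, in order of depth. At each step, the image of the projection to the previous group is defined by the condition $\lambda g_u\in\psi G$. It therefore has index at most $\kappa$. The index of the image of a composition is at most the product of the individual indices, so
$$[K:\pi(\Omega)]\le\kappa^f. \tag{3}$$

For $0\le\nu\le Q$, let $F_\nu$ be the set of coordinate maps $\Omega\to G$ given by strings of depth at most $\nu$. Then $|F_\nu|\le f$ and $F_0=\{\pi_1,\dots,\pi_m\}$. By the definition of $\Omega$,
$$\lambda F_\nu\subseteq\psi F_{\nu'}\qquad(\lambda\in\Lambda,\ 0\le\nu<\nu'\le Q). \tag{4}$$

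**Step 2: words.** Our letters are homomorphisms $\Omega\to G$. Put
$$\Sigma=\{0\}\cup\bigcup_{l=1}^h c_l\psi F_Q,\qquad D=Tf+2,$$
so that $|\Sigma|\le D$. Fix an ordering of each $F_\nu$. For $\alpha\in R$, let $[\alpha F_\nu]$ be the word of length $|F_\nu|$ that lists the maps $\alpha\phi$, $\phi\in F_\nu$, in that order.

For an $h$-subset $S=\{s_1>\dots>s_h\}$ of $[Q]$, define
$$W(S)=0\,[c_1\psi F_{s_1}]\cdots[c_h\psi F_{s_h}].$$
For a $T$-subset $I=\{\nu_1>\dots>\nu_T\}$ of $[Q]$ and $i\in[m]$, define
$$X_i(I)=0\,[v_1(i)F_{\nu_1}]\cdots[v_T(i)F_{\nu_T}]\,\pi_i.$$
Pad all these words on the right with zeros to length $D$. This does not change their traces, since each begins with $0$.

*Claim.* If $\tau_1,\dots,\tau_h$ are the times belonging to $i$, then $X_i(I)$ has the same trace as $W(\{\nu_{\tau_1},\dots,\nu_{\tau_h}\})$. In particular $X_i(I)\in\Sigma^D$.

Indeed, by condition 2, the blocks of $X_i(I)$ at times $\tau_1,\dots,\tau_h$ are exactly the blocks of this word $W$. It remains to see that every other letter of $X_i(I)$ after the initial $0$ has occurred earlier.

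* Blocks before time $\tau_1$ consist of zeros.
* If $\tau_l<\tau<\tau_{l+1}$, then $\nu_\tau<\nu_{\tau_l}$. So (4) gives $v_\tau(i)F_{\nu_\tau}=c_l\lambda F_{\nu_\tau}\subseteq c_l\psi F_{\nu_{\tau_l}}$.
* By (4) with $\lambda=1$, and since $c_h=1$, we have $\pi_i\in F_0\subseteq c_h\psi F_{\nu_{\tau_h}}$.

This proves the claim.

**Step 3: the test.** Take $N=N(|\Sigma|,D,r)$ from Lemma 6. It is bounded in terms of $m,T,r$. For a word $w$ and a tuple $Y$ of elements of $\Omega$ of the same length, write
$$\langle w,Y\rangle=\sum_s w(s)(Y_s)\in G.$$
For a surjection $\rho:[N]\to[D]$ and $Z\in\Omega^N$, define $Z^\rho\in\Omega^D$ by $Z^\rho_s=\sum_{j:\rho(j)=s}Z_j$. The map $Z\mapsto Z^\rho$ is onto. Since letters are homomorphisms,
$$\langle w\circ\rho,Z\rangle=\langle w,Z^\rho\rangle.$$

Let $\Gamma=\Omega^N$. For each $\rho$ and each $T$-subset $I$ of $[Q]$, put
$$\theta_{\rho,I}(Z)=\big(\langle X_1(I),Z^\rho\rangle,\dots,\langle X_m(I),Z^\rho\rangle\big).$$
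The blocks of $X_1(I),\dots,X_m(I)$ are aligned. So each position $s$ contributes to this tuple either $0$, or $v_\tau g$ for some $\tau$ and $g\in G$, or $\pi(Z^\rho_s)$. All of these lie in $K$, and the last case occurs at one position.

Thus $\theta_{\rho,I}$ is a homomorphism $\Gamma\to K$ whose image contains $\pi(\Omega)$. By (3), the total cost of these maps is at most $2^QD^N\kappa^f$.

To see that they form an $r$-test, fix $Z\in\Gamma$ and an $r$-colouring $\chi$ of $G$. Apply Lemma 6 to the colouring $w\mapsto\chi(\langle w,Z\rangle)$ of $\Sigma^N$. This gives $\rho$ such that $\chi(\langle w,Z^\rho\rangle)$ depends only on the trace of $w\in\Sigma^D$.

Colour each $h$-subset $S$ of $[Q]$ by $\chi(\langle W(S),Z^\rho\rangle)$, and take a homogeneous $T$-subset $I$. By the claim, each entry of $\theta_{\rho,I}(Z)$ has the colour of some $h$-subset of $I$. Hence $\theta_{\rho,I}(Z)$ is monochromatic. ∎

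**Proof of Theorem 1.** The ring $\mathbb Z_n$ acts on $G$. The vectors in (1) form a $1$-ladder for $K(G)$ of length at most $m$. Apply Proposition 8 and Lemma 7(a). ∎

**Proof of Theorem 5.** Let $K\le G^{k+2}$ be the image of the homomorphism
$$(x,y)\mapsto(x,\ x+\phi_1y,\ \dots,\ x+\phi_ky,\ \psi y).$$
This map carries the Haar measure of $G^2$ to that of $K$. The vectors $(\psi,\psi,\dots,\psi,0)$ and $(0,\phi_1,\dots,\phi_k,\psi)$ form a $\psi$-ladder with one rung. Apply Proposition 8 and Lemma 7(a). ∎

## 4. Ladders in $p$-groups

From now on $G$ is finite. Part (b) of the next lemma combines Rado's condition with the local condition to get a ladder whose length does not depend on the exponent. The two conditions may use different partitions.

**Lemma 9.** *Suppose that $p^aG=0$ and that $A$ satisfies $(L_{p^a})$.*

*(a) $K(G)$ has a $1$-ladder of length at most $am$.*

*(b) Suppose also that $u_1,\dots,u_s\in\mathbb Q^m$ witness the columns condition over $\mathbb Q$. Let $b$ be a common denominator of their entries, and let $p^\beta$ be the largest power of $p$ dividing $b$. Then $K(G)$ has a $1$-ladder of length at most $2m(\beta m+1)$.*

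*Proof.* Take $B_j$ and $v_j$ as in (2). For $l\ge0$, let *round $l$* be the sequence of admissible vectors
$$p^lv_1,\ \dots,\ p^lv_t.$$
If $i\in B_j$, then in round $l$ coordinate $i$ takes values in $p^{l+1}R$ before the $j$th term. It takes the value $p^l$ at the $j$th term, and values in $p^lR$ afterwards.

(a) Concatenate rounds $a-1,a-2,\dots,0$. Since $p^aR=0$, this is a $1$-ladder with rungs $p^{a-1},\dots,p,1$.

(b) Let $B'_1,\dots,B'_s$ be the partition belonging to the $u_j$, and put $J=\beta s$. The ring $\mathbb Z_{(p)}$ of rationals with denominator prime to $p$ acts on $G$. For $l\ge\beta$, the vector $p^lu_j$ has entries in $p^{l-\beta}\mathbb Z_{(p)}$ and is admissible. Let *stage $j$* be the sequence
$$p^Ju_j,\ p^{J-1}u_j,\ \dots,\ p^{\beta j}u_j.$$
Concatenate stages $1,\dots,s$, followed by rounds $J-1,\dots,0$. The length is at most $s(J+1)+tJ\le2m(\beta m+1)$.

We check that this is a $1$-ladder with rungs $p^J,\dots,p,1$. Let $i\in B'_j$. Coordinate $i$ behaves as follows.

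* It is zero in the stages before $j$.
* In stage $j$ it takes the values $p^J,\dots,p^{\beta j}$.
* In a later stage $j'$, its values lie in $p^{\beta j'-\beta}R\subseteq p^{\beta j}R$.
* In the rounds $l\ge\beta j$, its values lie in $p^{\beta j}R$.
* Each round $l=\beta j-1,\dots,0$ supplies the next rung $p^l$, preceded by values in $p^{l+1}R$ and followed by values in $p^lR$.

These are the three ladder conditions. ∎

## 5. Colourings with few monochromatic solutions

The first lemma adapts the familiar colouring of a vector space by the first nonzero coordinate.

**Lemma 10.** *Let $q=p^a$. Suppose $x_1,\dots,x_m\in\mathbb Z_q^N$ solve $Ax=0$. Suppose also that every $x_i$ has a coordinate that is a unit, and that the first such coordinate has the same value $u$ for all $i$. Then $A$ satisfies $(L_q)$.*

*Proof.* Let $\nu_1<\dots<\nu_t$ be the positions that occur as the first unit position of some $x_i$. Let $B_j$ be the set of $i$ whose first unit position is $\nu_j$. The vectors
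$$v_j=u^{-1}\big(x_1(\nu_j),\dots,x_m(\nu_j)\big)$$
satisfy (2). ∎

Say that a colouring of $G$ is *confined to* a subgroup $H$ if all its monochromatic solutions lie in $H^m$. If several colourings are confined to subgroups $H_j$, their product is confined to $\bigcap H_j$.

**Lemma 11.** *If $\operatorname{rank}A<m$ and some $r$-colouring of $G$ is confined to $H$, then $\mu_r(A,G)\le1/[G:H]$.*

*Proof.* Choose $u\in\mathbb Z^m$ with $Au=0$ whose entries have greatest common divisor $1$. Then $ug\in H^m$ if and only if $g\in H$. So $g\mapsto ug$ induces an injection $G/H\to K(G)/K(H)$. Since $M_r(A,G)\le|K(H)|$, the bound follows. ∎

**Lemma 12.** *If $(L_q)$ fails, where $q=p^a$, then $G$ has a $q$-colouring confined to a subgroup of index $p^{\operatorname{rk}_q(G)}$.*

*Proof.* Let $N=\operatorname{rk}_q(G)$, and take a surjective homomorphism $\varphi:G\to\mathbb Z_q^N$. Colour $x$ by the value of the first unit coordinate of $\varphi(x)$, or by $0$ if there is none. By Lemma 10, every monochromatic solution has colour $0$. So the colouring is confined to $\varphi^{-1}(p\mathbb Z_q^N)$. ∎

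**Lemma 13.** *Suppose the columns condition over $\mathbb Q$ fails. There are positive integers $r_0$ and $\sigma$, depending only on $A$, such that every $G$ of exponent $n$ has an $r_0$-colouring confined to a subgroup of index at least $n/\sigma$.*

*Proof.* By Rado's theorem, the positive integers have a finite colouring with no monochromatic solution. Copy it to the negative integers with new colours, and give $0$ its own colour. This gives a finite colouring $\chi_0$ of $\mathbb Z$ whose only monochromatic solution is zero.

Some row $(a_1,\dots,a_m)$ of $A$ has nonzero sum $\sigma$, since otherwise (1) would hold with one block. Changing the sign of this row if necessary, assume $\sigma>0$. Let $\ell$ be the largest sum of the absolute values of the entries in a row of $A$.

Since $G$ maps onto $\mathbb Z_n$, it suffices to colour $\mathbb Z_n$, which we identify with $\{0,\dots,n-1\}$. Let $y(x)\in(-n/2,n/2]$ be the integer congruent to $\sigma x$ modulo $n$. Colour $x$ by
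$$\big(\lfloor\ell^2x/n\rfloor,\ \chi_0(y(x))\big).$$

In a monochromatic solution we have $|x_i-x_j|<n/\ell^2$ for all $i,j$. Also
$$\sigma x_i\equiv\sum_ja_j(x_i-x_j)\pmod n.$$
Hence $|y(x_i)|<n/\ell$. Put $y=(y(x_1),\dots,y(x_m))$. The entries of $Ay$ are multiples of $n$ with absolute value less than $n$, so $Ay=0$ over $\mathbb Z$.

As $y$ is monochromatic under $\chi_0$, it is zero. The colouring is therefore confined to $\mathbb Z_n[\sigma]$, which has at most $\sigma$ elements. ∎

## 6. Proofs of Theorems 2, 3 and 4

We use throughout that $K(G\oplus G')=K(G)\times K(G')$.

**Proof of Theorem 2.** Lemma 9(a) applies to each Sylow subgroup of $G[d]$. Proposition 8 and repeated use of Lemma 7(b) then bound $w_r(K(G[d]))$ in terms of $m,r,n$. Restrict any colouring of $G$ to $G[d]$ and apply Lemma 7(a). This gives the lower bound.

For the upper bound, fix $p\mid n$ and write $a=a_p$. Embed the Sylow $p$-subgroup of $G$ in $\mathbb Z_{p^a}^N$ for some $N\ge1$. Colour each of its elements by the value of its first coordinate of largest additive order. This uses at most $p^a$ colours, and an element has the same order as its colour.

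Suppose a solution is monochromatic, with a colour of order $p^e>1$. Its entries lie in $(p^{a-e}\mathbb Z_{p^a})^N\cong\mathbb Z_{p^e}^N$. Under this isomorphism their first unit coordinates have the same value, so Lemma 10 gives $e\le e_p$.

The product of these colourings over all $p\mid n$ uses at most $n$ colours and is confined to $G[d]$. ∎

**Proof of Theorem 3.** Let $u_1,\dots,u_s$ witness the columns condition over $\mathbb Q$, with common denominator $b$. If $p\nmid b$, reducing these vectors modulo powers of $p$ shows that $e_p=\infty$. So $P$ consists of divisors of $b$.

Since $u_1\neq0$, we have $\operatorname{rank}A<m$. Take the product of the colourings from Lemma 12 for the prime powers $q_p$, $p\in P$. The corresponding indices are pairwise coprime, so the product is confined to a subgroup of index $\Delta(G)$. Lemma 11 gives the upper bound.

For the lower bound, decompose $G$ into cyclic groups of prime power order, and group the summands as
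$$G=G_0\oplus\bigoplus_{p\mid b}G^{(p)}\oplus G_*.$$
Here $G_0$ collects the summands of order prime to $b$, and $G^{(p)}$ collects those of order $p^a$ with $a\le e_p$. The group $G_*$ collects the rest.

The ring $\mathbb Z[1/b]$ acts on $G_0$, so $u_1,\dots,u_s$ is a $1$-ladder for $K(G_0)$. For each nontrivial $G^{(p)}$, Lemma 9(b) gives a $1$-ladder of length bounded in terms of $A$. By Proposition 8 and Lemma 7(b), there is an integer $w=w(A,r)$ with
$$w_r\Big(K\Big(G_0\oplus\bigoplus_{p\mid b}G^{(p)}\Big)\Big)\le w.$$

The integer vectors $bu_1,\dots,bu_s$ form a $b$-ladder with one rung for $K(G_*)$. For each $p\in P$, the group $G_*$ has exactly $\operatorname{rk}_{q_p}(G)$ cyclic summands of $p$-power order, and it has no other summands. Each of these contributes a factor of at most $b\le p^b$ to $[G_*:bG_*]$. Hence
$$[G_*:bG_*]\le\Delta(G)^b.$$
Lemma 7(b) and Proposition 8 now give
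$$w_r(K(G))\le w\cdot w_{rw}(K(G_*))\le(2\Delta(G))^{C(A,r)}.$$
Lemma 7(a) completes the proof. ∎

**Proof of Theorem 4.** If (a) fails for $q=p^a$, then Lemmas 11 and 12 give $\mu_q(A,G)\le p^{-\operatorname{rk}_q(G)}$. If (b) fails, then Lemmas 11 and 13 give $\mu_{r_0}(A,G)\le\sigma/n$, where $n$ is the exponent of $G$. In either case the infimum over $\mathcal G$ is zero.

Conversely, assume (a) and (b). By (a), $\operatorname{rk}_{p^{e_p+1}}$ is bounded on $\mathcal G$ for each $p$ with $e_p<\infty$. If $A$ satisfies the columns condition over $\mathbb Q$, then $\Delta$ is bounded on $\mathcal G$, and Theorem 3 applies.

Otherwise, by (b), there is $n$ with $nG=0$ for all $G\in\mathcal G$. Define $d$ as in Theorem 2. A cyclic summand of order $p^a$ lies in $G[d]$ unless $a>e_p$. There are boundedly many such exceptional summands, each of order at most $n$. So $[G:G[d]]$ is bounded on $\mathcal G$, and Theorem 2 gives
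$$\mu_r(A,G)\ge\frac{c}{[K(G):K(G[d])]}\ge\frac{c}{[G:G[d]]^m}.$$
This is bounded away from zero on $\mathcal G$. ∎

## 7. Arbitrary systems of homomorphisms

Let $V$ be a finite abelian group and $K\le V^m$ any subgroup. For example, $K$ may be the solution set of a linear system over a finite ring. Regard $K^N$ as a subgroup of $(V^N)^m$.

Call $(x_1,\dots,x_m)\in K^N$ *balanced* if the words $x_i\in V^N$ all have the same trace. Let $V^\circ$ be the set of letters that occur in balanced elements, over all $N$. Put $K^\circ=K\cap(V^\circ)^m$.

**Theorem 14.** *Every $r$-colouring of $V^N$ has at least $c\,|K^\circ|^N$ monochromatic elements of $K^N$, where $c=c(V,K,r)>0$. Some colouring with at most $3\,|V|!$ colours has at most $|K^\circ|^N$ of them.*

*Proof.* For the upper bound, colour each word by its trace. There are at most $3\,|V|!$ traces. The monochromatic elements are the balanced ones, and these lie in $(K^\circ)^N$.

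For the lower bound, note that a concatenation of balanced elements is balanced. So some balanced element uses every letter of $V^\circ$. Appending all members of $K^\circ$ to it changes no trace. We obtain a balanced $(X_1,\dots,X_m)\in K^D$, for some $D$, whose columns $(X_1(s),\dots,X_m(s))$ run through exactly the members of $K^\circ$. Let $L\le K$ be the subgroup they generate.

Let $n$ be the exponent of $V$, and put $\Omega=\mathbb Z_n^N$. Regard a letter $g\in V$ as the homomorphism $\Omega\to V^N$ given by $z\mapsto(z_1g,\dots,z_Ng)$. Take $N'=N(|V|,D,r)$ from Lemma 6. In the notation of Step 3 of Proposition 8, consider the homomorphisms
$$\Omega^{N'}\to L^N,\qquad Z\mapsto\big(\langle X_1,Z^\rho\rangle,\dots,\langle X_m,Z^\rho\rangle\big),$$
one for each surjection $\rho:[N']\to[D]$.

Each is onto, because the columns generate $L$. They form an $r$-test by Lemma 6, because the $X_i$ have the same trace. By Lemma 7(a), there are at least $D^{-N'}|L|^N\ge D^{-N'}|K^\circ|^N$ monochromatic elements. ∎
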